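\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ER}{\exists\RR}
\newcommand{\AR}{\forall\RR}
\newcommand{\EAR}{\exists\forall\RR}
\newcommand{\ED}{\exists^{\mathrm D}\!\cdot}
\newcommand{\AD}{\forall^{\mathrm D}\!\cdot}
\newcommand{\PosSLP}{\mathrm{PosSLP}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\coNP}{\mathrm{coNP}}
\newcommand{\Stwo}{\Sigma_2^{\mathrm p}}
\newcommand{\EESS}{\exists\mathrm{ESS}}
\newcommand{\ELSS}{\exists\mathrm{LSS}}
\newcommand{\IsESS}{\mathrm{IsESS}}
\newcommand{\IsLSS}{\mathrm{IsLSS}}
\newcommand{\calG}{\mathcal G}
\newcommand{\calK}{\mathcal K}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

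\begin{document}
\title{Evolutionary Stability and the Second Level of the Real Polynomial Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that for every fixed $m\geq4$ it is $\EAR$-complete to decide whether a symmetric $m$-player game has an evolutionarily stable strategy (ESS), and likewise a locally superior strategy (LSS). This settles the main open problem of Blanc and Hansen, who proved hardness for the subclass $\ED\AR$ with five players. Recognizing an ESS or an LSS is $\AR$-complete for every $m\geq4$.

Four players are necessary for the first result unless $\EAR=\ED\AR$. With three players, existence belongs to $\ED\AR$ and is hard for $(\Stwo)^{\PosSLP}$, and recognition is complete for $\coNP^{\PosSLP}$. As a by-product, deciding whether a system of quadratic equations has an isolated real solution is $\EAR$-complete.
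\end{abstract}

\section{Introduction}
Maynard Smith and Price~\cite{MP} introduced evolutionarily stable strategies to describe populations that resist every sufficiently rare mutant. Their individuals meet in pairs. Palm~\cite{Palm} and Broom, Cannings, and Vickers~\cite{BCV} extended the notion to conflicts among $m$ individuals. How rare a mutant has to be may then depend on the mutant. An ESS for which one threshold serves against all mutants is called locally superior.

Write $\EESS$ and $\ELSS$ for the problems of deciding whether a given symmetric game has an ESS or an LSS, and $\IsESS$ and $\IsLSS$ for the problems of deciding whether a given strategy is one. For two players the two notions agree. In that case $\IsESS$ is $\coNP$-complete by work of Etessami and Lochbihler~\cite{EL} and Nisan~\cite{Nisan}, and Conitzer~\cite{Con} proved that $\EESS$ is $\Stwo$-complete. For five players, Blanc and Hansen~\cite{BH} proved that both recognition problems are $\AR$-complete. They placed both existence problems in $\EAR$, the second level of the real polynomial hierarchy, and proved them hard for $\ED\AR$, where the existential variables are only Boolean. We know of no later improvement of these bounds, although a recent preprint~\cite{OAI} places all of $\EAR$ in the counting hierarchy.

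Blanc and Hansen asked for the exact complexity of the existence problems, and about games with three or four players. They suggested that the upper bound might be improvable, on the grounds that every ESS is isolated. Under the definition used both there and here, isolation fails for four players. Take three actions and let all players receive the same payoff, with expectation
\[
 -\bigl(\tau_1^2+\tau_2^2+\tau_3^2-\tfrac25\bigr)^2
\]
when everybody plays $\tau$. This function is maximal on a circle. A line meets the circle at most twice, so every point of the circle is an ESS by Lemma~\ref{lem:game} below. An LSS, on the other hand, really is isolated. We shall see that this does not make the problem easier.

Our results are the last two rows of the following table. All our hardness results hold for games in which the players receive a common payoff.
\begin{center}
\begin{tabular}{lll}
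\toprule
Players & $\IsESS$, $\IsLSS$ & $\EESS$, $\ELSS$\\
\midrule
$2$ (known) & $\coNP$-complete & $\Stwo$-complete\\
$3$ & $\coNP^{\PosSLP}$-complete & hard for $\ED\AD\mathrm P^{\PosSLP}=(\Stwo)^{\PosSLP}$,\\
 & & in $\ED\AD(\ER\cap\AR)\subseteq\ED\AR$\\
$\geq4$ & $\AR$-complete & $\EAR$-complete\\
\bottomrule
\end{tabular}
\end{center}
One entry falls short of completeness: for existence with three players, the two bounds differ in the innermost class.

The $\EAR$-hardness proof starts from the bounded sentences of D'Costa et al.~\cite{DC}, which are $\EAR$-hard by a theorem of Schaefer and \v{S}tefankovi\v{c}~\cite{SS}. Like Blanc and Hansen we read strategies as arguments of a sum of squares, and we use Conitzer's device of duplicating actions. The main new step, Proposition~\ref{prop:isolate}, shows that a true sentence has a witness among the nondegenerate solutions of an efficiently computable quadratic system. A finite set of candidate witnesses is also central in~\cite{OAI}, but it is described there by polynomials of exponential degree, which a reduction cannot write down. Our proposition also determines the complexity of detecting an isolated point of a semialgebraic set. B\"urgisser and Cucker~\cite{BC} proved that problem $\AR$-hard, and its $\EAR$-completeness is listed as open in~\cite[A-Open3]{SCM}.

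With three players, stability depends on minimizing cubic polynomials over simplices. We show that this is governed by $\PosSLP$. The closest earlier results are those of Vavasis~\cite{Vav}, that quadratic programming is in $\NP$, and of Ahmadi and Zhang~\cite{AZ}, who relate local minima of cubics to semidefinite programming.

\section{Preliminaries}
We write $|\cdot|$ for the Euclidean norm of a vector and the Frobenius norm of a matrix. For a polynomial $p$, $\|p\|$ is the sum of the absolute values of its coefficients.

\subsection{Symmetric Games and Stable Strategies}
The number $m$ of players is fixed. A symmetric game consists of a finite set $S$ of actions and a table of rational payoffs $u(s_1;s_2,\dots,s_m)$ to the first player, symmetric in $s_2,\dots,s_m$. We extend $u$ multilinearly to vectors in $\RR^S$. The strategies form the simplex $\Delta(S)$, and $\tau^j$ stands for $j$ arguments equal to~$\tau$.

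\begin{definition}
Let $\sigma,\tau\in\Delta(S)$ be distinct and put $\tau_\eps=(1-\eps)\sigma+\eps\tau$. Then $\sigma$ is \emph{stable against} $\tau$ if $u(\sigma;\tau_\eps^{m-1})>u(\tau;\tau_\eps^{m-1})$ for all sufficiently small $\eps>0$. Otherwise $\tau$ \emph{invades} $\sigma$. An \emph{ESS} is a strategy that no strategy invades. An \emph{LSS} is a strategy $\sigma$ with $u(\sigma;\tau^{m-1})>u(\tau^m)$ for all strategies $\tau\neq\sigma$ in a neighborhood of $\sigma$.
\end{definition}
Applying the last inequality to $\tau_\eps$ shows that every LSS is an ESS. All games that we construct have the following form.

\begin{lemma}\label{lem:game}
From a rational polynomial $\Psi$ on $\RR^S$ of degree at most $m$ one can compute in polynomial time a symmetric $m$-player game $\calG_\Psi$ with a common payoff such that:
\begin{enumerate}
\item[(a)] $\sigma$ is stable against $\tau$ if and only if $\Psi(\tau_\eps)>\Psi(\sigma)$ for all small $\eps>0$.
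\item[(b)] $\sigma$ is an LSS if and only if $(\tau-\sigma)\cdot\nabla\Psi(\tau)>0$ for all strategies $\tau\neq\sigma$ near $\sigma$.
\item[(c)] If two actions are \emph{twins}, meaning that $\Psi$ depends on their coordinates only through the sum, then no ESS uses either of them.
\end{enumerate}
\end{lemma}
\begin{proof}
Homogenize $-\Psi$ to degree $m$ using $\sum_s\tau_s$, and let $u$ be the associated symmetric $m$-linear form. If the coordinates of $d$ sum to zero, then $m\,u(d;\tau^{m-1})=-d\cdot\nabla\Psi(\tau)$ for $\tau\in\Delta(S)$. This gives~(b). It also shows that $\sigma$ is stable against $\tau$ exactly when the polynomial $\eps\mapsto\Psi(\tau_\eps)$ has positive derivative for all small $\eps>0$, which gives~(a). Moving probability between twins leaves $\Psi$ constant, so (c) follows from~(a).
\end{proof}

\subsection{Real Computational Complexity}
The classes $\ER$, $\AR$, and $\EAR$ consist of the languages that reduce in polynomial time to the truth of first-order sentences over the reals with the indicated quantifier blocks. The operators $\ED$ and $\AD$ prefix a class with a quantifier over bit strings of polynomial length.

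A \emph{straight-line program} is a sequence of operations $+,-,\times,\div$ starting from the constant $1$ and the inputs. The problem $\PosSLP$ asks whether a program without inputs or divisions computes a positive integer. The class $\mathrm P^{\PosSLP}$ equals polynomial time with exact arithmetic and comparisons at unit cost~\cite[Proposition~1.1]{ABKM}. Allowing such a machine to guess real numbers gives $\ER$; see~\cite{BC}. In particular $\mathrm P^{\PosSLP}\subseteq\ER\cap\AR$.

\subsection{The First-Order Theory of the Reals}
A property $\phi(t_1,\dots,t_k)$ holds \emph{eventually} if
\[
 \exists a_1>0\ \forall t_1\in(0,a_1)\ \cdots\ \exists a_k>0\ \forall t_k\in(0,a_k):\ \phi(t_1,\dots,t_k).
\]
Such properties are closed under finite conjunctions. Given a nonzero real polynomial $\sum c_\alpha t^\alpha$, compare exponents at the last coordinate in which they differ, and let $\alpha$ be the least one that occurs. By induction on $k$, the polynomial eventually has the sign of $c_\alpha$. Hence a property holds eventually if it holds near the origin outside a proper algebraic set.

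The next lemma is a standard way of replacing infinitesimals by explicit numbers; compare Koiran~\cite{Koi} and B\"urgisser and Cucker~\cite{BC}.

\begin{lemma}\label{lem:small}
Given a formula $\phi(t_1,\dots,t_k)$ with at most two quantifier blocks, one can compute in polynomial time an integer $N$, in unary, such that if $\phi$ holds eventually, then it holds at the point $t_j=2^{-2^{jN}}$, $j=1,\dots,k$.
\end{lemma}
\begin{proof}
By quantifier elimination~\cite[Theorem~14.16]{BPR}, a formula of length $\ell$ with two blocks is equivalent to a Boolean combination of sign conditions on integer polynomials whose degrees and coefficient bit lengths are below $D=2^{\mathrm{poly}(\ell)}$. Choose $N$ with $2^N\geq(k+2)D$. It suffices to show that each of these polynomials has its eventual sign at the stated point.

Put $t_0=1/2$, so that $t_j=t_{j-1}^{2^N}$. Let $\alpha$ be the least exponent of the polynomial, let $\beta$ be another one, and let $j$ be the last coordinate in which they differ. Then $t^{\beta-\alpha}\leq t_jt_{j-1}^{-D}\leq2^{D-2^N}$. The absolute values of the coefficients sum to less than $2^{(k+1)D}$, so the term $c_\alpha t^\alpha$ determines the sign.
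\end{proof}

D'Costa et al.~\cite{DC} show that negation-free $\exists\forall$-sentences with non-strict inequalities reduce to such sentences over cubes. Schaefer and \v{S}tefankovi\v{c}~\cite{SS} show that the former are $\EAR$-complete. Together these results give the following.

\begin{theorem}[\cite{DC,SS}]\label{thm:cited}
It is $\EAR$-hard to decide sentences
\[
 \exists x\in[-1,1]^n\ \forall v\in[-1,1]^l:\ \varphi(x,v),
\]
where $\varphi$ is built with $\wedge$ and $\vee$ from non-strict inequalities between arithmetic terms with integer constants.
\end{theorem}

\subsection{Quadratic Systems with Isolated Witnesses}
We first make the universal variables homogeneous. Let $A(x)$ be a matrix whose entries are affine functions of $x\in\RR^n$, and let $r(y)$ be a vector of quadratic forms in $y\in\RR^k$, all with rational coefficients. Define
\[
 F(x,y)=|A(x)y|^2+|r(y)|^2,\qquad
 U=\{x\in\RR^n\mid F(x,y)>0\text{ for all }y\neq0\}.
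\]
The zeros of $F(x,\cdot)$ form a cone. Hence $U$ is the open set on which the continuous function $f(x)=\min_{|y|=1}F(x,y)$ is positive.

\begin{lemma}\label{lem:cone}
Given $A$ and $r$, it is $\EAR$-hard to decide whether $U\neq\emptyset$, even under the promise that $U\subseteq(-1,1)^n$.
\end{lemma}
\begin{proof}
Take a sentence as in Theorem~\ref{thm:cited}. Replacing $\wedge$ and $\vee$ by $\min$ and $\max$, write $\varphi$ as $h(x,v)\geq0$ with $h$ continuous. Consider the statement $\exists x\,\forall v:h(x,v)+t>0$ over the same cubes. If the sentence is true, this holds for all $t>0$. If the sentence is false, then $\max_x\min_vh<0$ and the statement is eventually false. By Lemma~\ref{lem:small} it is therefore equivalent to the sentence for a suitable $t=2^{-2^N}$. Fix this $t$, and call $x\in[-1,1]^n$ a \emph{witness} if $\min_v h(x,v)+t>0$. The witnesses form a relatively open subset of the cube.

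Next we express failure by quadratic equations, using a fresh variable $s$ each time one appears. Compute $t$ by repeated squaring. Impose $v_i^2+s^2=1$. Introduce a variable for every subterm of $h$, where $w=\min(a,b)$ is expressed by $(w-a)(w-b)=0$ and $a+b-2w=s^2$, and $\max$ similarly. Finally impose $h+t+s^2=0$. For $x\in[-1,1]^n$, the resulting system $g(x,z)=0$ is solvable exactly when $x$ is not a witness. Since $h$ is a term, all its solutions then satisfy $|z|\leq R$ for a computable integer $R$ of polynomial bit length.

Let $y$ consist of a block $(y_0,x',z',s')$ and blocks $(a_i,b_i,c_i)$ for $i=1,\dots,n$. Let $A(x)y=0$ be the equations $x'=y_0x$ and $b_i=a_ix_i$. Let $r(y)=0$ be the equations
\[
 y_0^2\,g(x'/y_0,z'/y_0)=0,\qquad |z'|^2+s'^2=R^2y_0^2,\qquad b_i^2=a_i^2+c_i^2 .
\]
The blocks are independent, so there is a nonzero solution exactly when some block has one. The block $(a_i,b_i,c_i)$ has one exactly when $|x_i|\geq1$. A nonzero solution of the first block has $y_0\neq0$, so one exists exactly when $g(x,\cdot)$ has a zero with $|z|\leq R$. Thus $U$ is the set of witnesses in $(-1,1)^n$, which is nonempty exactly when the sentence is true.
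\end{proof}

\begin{proposition}\label{prop:isolate}
Given $A$ and $r$ with $U\subseteq(-1,1)^n$, one can compute in polynomial time an integer $R$ and a rational map $q:\RR^\nu\to\RR^\nu$, with polynomial components of degree at most two, that has the following property. If $U\neq\emptyset$, then $q$ has a zero $w^*\in[-R,R]^\nu$ such that $Dq(w^*)$ is invertible and the first $n$ coordinates of $w^*$ form a point of $U$.
\end{proposition}
\begin{proof}
The construction does not depend on whether $U$ is empty, and for the analysis we assume that it is not. We describe the maximizers of a linear perturbation of $f$ by equations, show that these equations allow only finitely many values of $x$, and then perturb again to obtain a nondegenerate solution.

\emph{Step 1: optimality conditions.} Let $c\in\RR^n$ satisfy $\sum|c_j|<\frac12\max f$, and let $x^c$ maximize $f(x)-c\cdot x$ on $[-1,1]^n$. Then $f(x^c)>0$, so $x^c$ lies in $U$ and in the interior of the cube. Let $Y$ be the compact set of unit vectors minimizing $F(x^c,\cdot)$. By Danskin's theorem~\cite{Dan}, the one-sided derivative of $f$ at $x^c$ in direction $d$ is $\min_{y\in Y}\nabla_xF(x^c,y)\cdot d$. Therefore $c$ lies in the convex hull of $\{\nabla_xF(x^c,y)\mid y\in Y\}$, since a separating direction would increase $f(x)-c\cdot x$.

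By Carath\'eodory's theorem and the Lagrange multiplier rule, the following system in the unknowns $z=(x,v,(y_i,\mu_i,\ell_i)_{i=0}^n)$, with $y_i\in\RR^k$, has a solution with $x=x^c$:
\begin{gather}
 |y_i|^2=1,\quad F(x,y_i)=v,\quad \nabla_yF(x,y_i)=\mu_iy_i\quad(0\leq i\leq n),\qquad\sum_i\ell_i^2=1,\label{eq:Z}\\
 \gamma(z):=\sum_i\ell_i^2\,\nabla_xF(x,y_i)=c.\label{eq:c}
\end{gather}

\emph{Step 2: finitely many values of $x$.} Let $Z$ be the solution set of~\eqref{eq:Z}, and let $\Gamma\subseteq\RR^{2n}$ be its image under $z\mapsto(x,\gamma(z))$. We claim that $\dim\Gamma\leq n$. (Drusvyatskiy and Lewis~\cite{DL} prove a bound of this kind for subdifferentials.)

Partition $Z$ into finitely many smooth semialgebraic manifolds. On each of them $y_i\cdot dy_i=0$, and hence $dv=\nabla_xF(x,y_i)\cdot dx$ for every $i$. Averaging with the weights $\ell_i^2$ gives $dv=\sum_j\gamma_j\,dx_j$, so $\sum_jd\gamma_j\wedge dx_j=0$. Thus the standard symplectic form of $\RR^{2n}$ vanishes on the image of every tangent space, and that image has dimension at most $n$. A smooth semialgebraic map of rank at most $n$ has an image of dimension at most $n$, which proves the claim.

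The set of $c$ over which $\Gamma$ has an infinite fiber therefore has dimension less than $n$. So for $c$ outside a proper algebraic set, the solutions of \eqref{eq:Z} and~\eqref{eq:c} have only finitely many different $x$-components. We refer to~\cite{BPR} for these facts on dimension and for the semialgebraic Sard theorem used next.

\emph{Step 3: nondegeneracy.} Fix $c$ as in Steps 1 and~2. Let $P_c(z)$ be the sum of the squared residuals of \eqref{eq:Z} and~\eqref{eq:c}, a polynomial of degree at most $10$ in $(z,c)$. Let $K$ be the set of its zeros with $x=x^c$. This set is nonempty and closed. Since $v=F(x,y_i)$ and $\mu_i=y_i\cdot\nabla_yF(x,y_i)$, all coordinates are bounded on $K$ by $R_0=1+\lceil4\|F\|\rceil$.

Choose $\rho\in(0,1]$ so that the closed $\rho$-ball around $x^c$ lies in $U$ and contains no other $x$-component of a zero of $P_c$. Then $P_c$ has a positive minimum on the boundary of the closed $\rho$-neighborhood of $K$. For every sufficiently small vector $e$, the minimum of $P_c(z)-e\cdot z$ over this neighborhood is thus attained at an interior point, where $\nabla P_c(z)=e$. By Sard's theorem, the critical values of $\nabla P_c$ lie in a proper algebraic set. Consequently the following holds eventually in $(c,e)$:
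\begin{quote}
There is $z$, with coordinates bounded by $R_0+1$ and with $x\in U$, such that $\nabla P_c(z)=e$ and $\nabla^2P_c(z)$ has trivial kernel.
\end{quote}
This is an $\exists\forall$-formula of polynomial length. By Lemma~\ref{lem:small} it holds at a point $(c,e)$ whose coordinates arise from $1/2$ by polynomially many squarings.

\emph{Step 4: quadratic equations.} Let $w$ consist of $z$, of variables for these squarings, and of variables for all monomials in $(z,c)$ of degree $2$ to $9$. Each new variable has one defining equation, which sets it to $1/2$ or to a product of two earlier variables. The equations $\nabla P_c(z)=e$ become linear. Let $q=0$ be the resulting square system, and let $w^*$ extend the point $z$ from Step~3.

A vector in the kernel of $Dq(w^*)$ vanishes on the squaring variables, and its monomial components are determined by its $z$-component through the chain rule. That component lies in the kernel of $\nabla^2P_c(z)$, so the vector is zero. We may take $R=(R_0+1)^9$.
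\end{proof}

\begin{corollary}
It is $\EAR$-complete to decide whether a system of rational quadratic equations has an isolated real solution, and whether a rational polynomial of degree four has a strict local minimum.
\end{corollary}
\begin{proof}
Membership is immediate from the definitions. Consider the system $q(w)=0$, $A(x)y=0$, $r(y)=0$, where $x$ is the initial part of $w$, and the polynomial $|q(w)|^2+F(x,y)$. An isolated solution of the system is a strict local minimum of the polynomial. If $U\neq\emptyset$, then $(w^*,0)$ is an isolated solution. If $U=\emptyset$, there is no strict local minimum. Indeed, shrinking a nonzero $y$ does not increase the polynomial, and through each point $(w,0)$ there is a line on which it is constant.
\end{proof}

\section{Complexity of ESS and LSS for Four or More Players}
One reduction handles both notions of stability.

\begin{theorem}\label{thm:main}
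For every fixed $m\geq4$, the problems $\EESS$ and $\ELSS$ are $\EAR$-complete for $m$-player games. Moreover, it is $\EAR$-hard to distinguish games that have an LSS from games that have no ESS.
\end{theorem}
\begin{proof}
Membership was observed in~\cite{BH}. For LSS it follows from the definition. For ESS, stability against $\tau$ says that the lowest nonzero coefficient of a polynomial in $\eps$ exists and is positive, which is a quantifier-free condition.

For hardness, take $A$ and $r$ from Lemma~\ref{lem:cone}, and $q$ and $R$ from Proposition~\ref{prop:isolate}. The action set is $S=S_1\cup S_2$, and we write vectors in $\RR^S$ as $(\xi,\eta)$.

Let $S_1$ be the vertex set of a rational $\nu$-simplex containing $[-R,R]^\nu$. We read $\xi\in\Delta(S_1)$ as the barycentric coordinates of a point $w(\xi)$, with initial part $x(\xi)$. Homogenizing with the sum of the coordinates of $\xi$ gives quadratic forms $\hat q(\xi)$ and a matrix of linear forms $\hat A(\xi)$ that agree with $q(w(\xi))$ and $A(x(\xi))$ on $\Delta(S_1)$.

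Let $S_2$ contain two copies of each of the actions $(j,+)$ and $(j,-)$, for $j=1,\dots,k$. Let $y_j^\pm$ be the sum of the coordinates of $\eta$ on the two copies of $(j,\pm)$, and put $y=y^+-y^-$. Define two vectors of quadratic forms and a quartic by
\[
 H(\xi,\eta)=\bigl(\hat q(\xi),\ \hat A(\xi)y\bigr),\qquad
 G(\eta)=\bigl(r(y),\ y^+\!\cdot y^-\bigr),\qquad
 \Psi=|H|^2+|G|^2 .
\]
The reduction outputs $\calG_\Psi$.

Suppose first that $U=\emptyset$, and let $\sigma$ be an ESS. Every action in $S_2$ has a twin, so $\sigma=(\xi,0)$. Since $x(\xi)\notin U$, there is $y$ with $\sum|y_j|=1$, $\hat A(\xi)y=0$, and $r(y)=0$. Its positive and negative parts define a strategy $\tau=(0,\eta)$ with $G(\eta)=0$. Then
\[
 \Psi(\tau_\eps)=(1-\eps)^4|\hat q(\xi)|^2\leq\Psi(\sigma),
\]
so $\tau$ invades $\sigma$. Hence there is no ESS.

Suppose now that $U\neq\emptyset$. Let $\sigma=(\xi^*,0)$, where $w(\xi^*)=w^*$. We show that $\sigma$ is an LSS. Write a nearby strategy as $\tau=((1-s)\xi,\eta)$, where $\xi\in\Delta(S_1)$ and $s$ is the total mass of $\eta$. Put $\delta=\xi-\xi^*$ and $d=\tau-\sigma=(\delta-s\xi,\eta)$. If a quadratic form $h$ vanishes at $\sigma=\tau-d$, then $d\cdot\nabla h(\tau)=h(\tau)+h(d)$. This applies to all components of $H$ and $G$, and gives
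\begin{equation}\label{eq:advantage}
 d\cdot\nabla\Psi(\tau)=2H(\tau)\cdot\bigl(H(\tau)+H(d)\bigr)+4|G(\eta)|^2 .
\end{equation}
Using $|y|\leq s$, we have
\begin{align*}
 H(\tau)&=\bigl((1-s)^2\hat q(\xi),\ (1-s)\hat A(\xi)y\bigr),\\
 H(d)&=\bigl(s^2\hat q(\xi),\ -s\hat A(\xi)y\bigr)+O\bigl((s+|\delta|)|\delta|\bigr).
\end{align*}
Since $Dq(w^*)$ is invertible, $|\delta|=O(|\hat q(\xi)|)$ near $\xi^*$. It follows that $|H(d)|\leq\frac12|H(\tau)|$ for $\tau$ close enough to $\sigma$. Then~\eqref{eq:advantage} gives $d\cdot\nabla\Psi(\tau)\geq\Psi(\tau)$.

It remains to see that $\Psi(\tau)>0$ for such $\tau\neq\sigma$. If $\Psi(\tau)=0$, then $\delta=0$. Since $x(\xi^*)\in U$, we next get $y=0$. Together with $y^+\cdot y^-=0$ this forces $\eta=0$, so $\tau=\sigma$. By Lemma~\ref{lem:game}(b), $\sigma$ is an LSS.
\end{proof}

A special case of the construction handles recognition.

\begin{theorem}\label{thm:rec}
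For every fixed $m\geq4$, the problems $\IsESS$ and $\IsLSS$ are $\AR$-complete for $m$-player games.
\end{theorem}
\begin{proof}
Membership is again as in~\cite{BH}. For $\IsLSS$, Lemma~\ref{lem:small} supplies the radius of the neighborhood.

It is $\ER$-hard to decide whether a quadratic system $g(z)=0$ has a solution in the unit ball~\cite{Sch}. Homogenize it with a variable $y_0$ and add $|z|^2+s^2=y_0^2$. The resulting system $r(y)=0$ has a nonzero solution exactly when $g$ has a zero in the ball. Use the construction above with a single action $\sigma$ in $S_1$ and with $H$ omitted. The same two arguments show that $\sigma$ is invaded if $r$ has a nonzero root, and is an LSS otherwise.
\end{proof}

\section{Complexity of ESS and LSS for Three Players}
This section proves our second main result.

\begin{theorem}\label{thm:three}
In three-player games every ESS is an LSS. For these games:
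\begin{enumerate}
\item[(a)] $\IsESS$ is $\coNP^{\PosSLP}$-complete.
\item[(b)] $\EESS$ is $(\Stwo)^{\PosSLP}$-hard and belongs to $\ED\AD(\ER\cap\AR)\subseteq\ED\AR$.
\end{enumerate}
\end{theorem}
Thus Theorem~\ref{thm:main} does not extend to $m=3$ unless $\EAR=\ED\AR$, and Theorem~\ref{thm:rec} extends to $m=3$ if and only if $\ER=\NP^{\PosSLP}$.

\subsection{The Structure of an ESS}
Fix $\sigma$, and let $\calK$ be the closed cone generated by $\Delta(S)-\sigma$. We have
\[
 u\bigl(d;(\sigma+\eps d)^2\bigr)=L(d)+\eps B(d)+\eps^2C(d),
\]
where $L(d)=u(d;\sigma,\sigma)$, $B(d)=2u(d;d,\sigma)$, and $C(d)=u(d;d,d)$. So $\tau$ invades $\sigma$ exactly when the triple $(L,B,C)$ is lexicographically nonnegative at $\tau-\sigma$.

\begin{lemma}\label{lem:same}
In a three-player game every ESS is an LSS.
\end{lemma}
\begin{proof}
Let $\sigma$ be an ESS. Then $L\leq0$ on $\calK$, and all actions in $\Supp(\sigma)$ are best replies to $\sigma$. For a unit vector $d\in\calK$, let $\delta\geq0$ be its total mass on actions that are not best replies. Moving this mass to an action in $\Supp(\sigma)$ gives $d'\in\calK$ with $L(d')=0$, and hence $B(d')\leq0$. Therefore $L(d)\leq-a\delta$ and $B(d)\leq b\delta$, with constants $a,b>0$ independent of $d$. So $L(d)+\eps B(d)\leq0$ whenever $0\leq\eps\leq a/b$.

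If $\sigma$ is not an LSS, there are unit vectors $d_i\to d$ in $\calK$ and positive $\eps_i\to0$ with $L(d_i)+\eps_iB(d_i)+\eps_i^2C(d_i)\geq0$. For large $i$ we get $B(d_i)+\eps_iC(d_i)\geq0$ and $C(d_i)\geq0$. In the limit $L(d)$, $B(d)$, and $C(d)$ are all nonnegative, a contradiction.
\end{proof}

Call $\sigma$ a \emph{$T$-candidate} if $\Supp(\sigma)=T$, and $L(d)=0$ and $B(d)<0$ for every nonzero $d\in\calK$ supported on $T$. Every ESS with support $T$ is a $T$-candidate, because $-d$ also lies in $\calK$ and the forms $L$ and $C$ are odd. That the support determines an ESS of a three-player game goes back to~\cite{BCV}. The set $K$ in the next proof is the analogue of the convexity region of a cubic used in~\cite{AZ}.

\begin{lemma}\label{lem:candidate}
There is at most one $T$-candidate, and deciding whether one exists is in $\ER\cap\AR$.
\end{lemma}
\begin{proof}
Let $e_0,\dots,e_k$ be the actions in $T$. For $x\in\RR^k$ put $\sigma(x)=e_0+\sum_ix_i(e_i-e_0)$ and $g_i(x)=-u(e_i-e_0;\sigma(x)^2)$. Let $M(x)=M_0+\sum_ix_iM_i$ be the block diagonal matrix whose blocks are $Dg(x)+Dg(x)^{\mathsf T}$ and the $k+1$ coordinates of $\sigma(x)$. Candidates correspond to the solutions of $g(x)=0$, $M(x)\succ0$, which is an existential condition. The set $K=\{x\mid M(x)\succeq0\}$ is compact and convex. Since $g$ is quadratic, a candidate $x^*$ satisfies
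\begin{equation}\label{eq:monotone}
 g(x)\cdot(x-x^*)=(x-x^*)^{\mathsf T}Dg\bigl(\tfrac{x+x^*}2\bigr)(x-x^*)>0\qquad\text{for }x\in K\setminus\{x^*\}.
\end{equation}
This proves uniqueness. To finish, we show that there is no candidate exactly when one of two existential statements holds:
\begin{enumerate}
\item[(i)] Some nonzero $Z\succeq0$ has $\tr(ZM_0)\leq0$ and $\tr(ZM_i)=0$ for $i\geq1$.
\item[(ii)] Some $x\in K$ and $Z\succeq0$ have $M(x)$ singular, $\tr(ZM(x))=0$, and $\tr(ZM_i)=g_i(x)$ for $i\geq1$.
\end{enumerate}
Suppose $x^*$ is a candidate. Then (i) contradicts $\tr(ZM(x^*))>0$. Statement (ii) gives $x\neq x^*$ and $g(x)\cdot(x^*-x)=\tr(ZM(x^*))\geq0$, contradicting~\eqref{eq:monotone}.

Conversely, suppose both statements fail. By the separation theorem, the failure of (i) means that some $M(x)$ is positive definite. Brouwer's theorem, applied to the projection of $x-g(x)$ onto $K$, gives $x\in K$ that minimizes $x'\mapsto g(x)\cdot x'$ over $K$. This semidefinite program is strictly feasible, so by duality some $Z\succeq0$ satisfies the equations in~(ii). As (ii) fails, $M(x)\succ0$. Then $Z=0$ and $g(x)=0$, so $x$ is a candidate.
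\end{proof}

\subsection{Minimizing a Cubic by a Short Program}
Newton's method is a familiar route to $\PosSLP$ upper bounds~\cite{ABKM}. The difficulty here is that the Hessian may have doubly exponentially small eigenvalues. At a global minimum of a cubic, however, the quadratic part controls the cubic part, and this lets us treat one scale at a time. Let $\Delta^n\subseteq\RR^{n+1}$ be the standard simplex.

\begin{proposition}\label{prop:newton}
Let $p$ be a real cubic form in $x_0,\dots,x_n$, and let $\eps=2^{-2^N}$. There exists a straight-line program of size $\mathrm{poly}(n,N)$ that, on input the coefficients of $p$, computes $x\in\Delta^n$ with $p(x)\leq\min_{\Delta^n}p+(6n+1)\|p\|\eps$.
\end{proposition}
The program may depend on $p$. In our application it is guessed.
\begin{proof}
The construction is invariant under scaling of $p$, so assume $\|p\|=1$. If a minimizer has a coordinate below $\eps$, pass to the facet on which that coordinate vanishes. This raises the minimum by at most $6\eps$ and happens at most $n$ times. It thus suffices to achieve error $\eps$ when $n\geq1$ and some minimizer $x^*$ has all coordinates at least $\eps$. Let $x_0^*$ be the largest coordinate, and eliminate $x_0=1-\sum_{i\geq1}x_i$.

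\emph{Coordinates.} Choose powers of two $s_i\in(x_i^*/(2n),\,x_i^*/n]$ and write $x_i=x_i^*+s_id_i$ for $i\geq1$. All points with $|d|\leq1$ lie in the simplex. We have $p(x)-p(x^*)=H+C$, with $H$ a quadratic and $C$ a cubic form in $d$. Comparing $d$ with $-d$ gives $|C|\leq H\leq2$ on the unit sphere. By homogeneity, $|C|\leq|d|H$ everywhere.

Complete squares in $H$, always pivoting on the largest diagonal entry. After reordering the variables this gives
\[
 H=\sum_i\lambda_iz_i^2,\qquad z_i=d_i+\sum_{j>i}l_{ij}d_j,\qquad |l_{ij}|\leq1,\qquad 2\geq\lambda_1\geq\dots\geq\lambda_n\geq0 .
\]
Then $|z|\leq n|d|$ and $|d|\leq2^n|z|$, and so
\begin{equation}\label{eq:control}
 |C|\leq2^n|z|H .
\end{equation}
Put $\lambda_{n+1}=0$ and $\eta=2^{-n-10}$. The coordinates $d$ and $z$ serve only the analysis.

\emph{The program.} Start at a point whose $z$-coordinates $z^0$ satisfy $|z^0|\leq\eta$. For this, take $x_i$ to be $s_i$ times an $O(n)$-bit approximation of $x_i^*/s_i$, and compute $s_i$ by binary exponentiation. For $k=1,2,\dots$, as long as $\lambda_k\geq\eps$, phase $k$ performs $N+1$ Newton steps for minimizing $p$ over $x_1,\dots,x_k$, with $x_{k+1},\dots,x_n$ fixed. Each step solves one linear system, so the program has polynomial size. We claim that after $k-1$ phases
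\begin{equation}\label{eq:invariant}
 z_i=z_i^0\ \text{ for }i\geq k,\qquad H\leq9\eta^2\max(\lambda_k,\eps).
\end{equation}
This holds for $k=1$.

\emph{Phase $k$.} The vector $v=(z_{k+1},\dots,z_n)$ stays fixed, and $|v|\leq\eta$. Newton's method is invariant under affine changes of coordinates, so we may use the coordinates $w_i=\sqrt{\lambda_i/\lambda_k}\,z_i$ for $i\leq k$, and the function
\[
 \phi(w)=\frac{H+C}{\lambda_k}=|w|^2+h(v)+c(w,v).
\]
Here $0\leq h(v)\leq(\lambda_{k+1}/\lambda_k)|v|^2$, and $c$ is a cubic form. By~\eqref{eq:control}, for all $w$ and $v$,
\[
 |c(w,v)|\leq2^n|(w,v)|\,\bigl(|w|^2+h(v)\bigr)\leq2^n|(w,v)|^3 .
\]
By polarization, the third derivative of $c$ has norm at most $27\cdot2^n$. On the ball $|w|\leq7\eta$ we have $2^n|(w,v)|\leq2^{-7}$. Hence on this ball $\nabla^2\phi\succeq I$ and $|c|\leq\frac12(|w|^2+h(v))$.

Let $\bar w$ minimize $\phi$ on the ball. From $\phi(\bar w)\leq\phi(0)$ we get $|\bar w|^2\leq2h(v)\leq2\eta^2$, so $\bar w$ is an interior critical point. By~\eqref{eq:invariant} the phase starts with $|w|\leq3\eta$, and hence with $|w-\bar w|\leq5\eta$. Within this distance of $\bar w$, the usual estimate for a Newton step $w\mapsto w'$ gives $|w'-\bar w|\leq14\cdot2^n|w-\bar w|^2$. Since $14\cdot2^n\cdot5\eta<1/10$, the iterates stay within this distance, and the phase ends with $|w-\bar w|\leq5\eta\cdot10^{-2^N}\leq\eta\eps$. At that point
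\[
 H=\lambda_k\bigl(|w|^2+h(v)\bigr)\leq\lambda_k\bigl(5h(v)+2\eta^2\eps^2\bigr)\leq5\eta^2\lambda_{k+1}+4\eta^2\eps ,
\]
which proves~\eqref{eq:invariant} for $k+1$.

\emph{Termination.} Let $k$ be the first index with $\lambda_k<\eps$. Then $H\leq9\eta^2\eps$, and $\lambda_i\geq\eps$ for $i<k$. Hence $|z|^2\leq10\eta^2$ and $|d|\leq1$. So $x\in\Delta^n$ and $p(x)-p(x^*)\leq2H\leq\eps$.
\end{proof}

\begin{lemma}\label{lem:certificate}
Suppose a three-player game is given together with an existential formula whose unique solution is a strategy $\sigma$. Then $\sigma$ fails to be an ESS if and only if a certain verifier accepts some bit string of polynomial length. The verifier receives $\sigma$ and runs in polynomial time with unit-cost arithmetic.
\end{lemma}
\begin{proof}
The verifier accepts two kinds of certificates. The first is a straight-line program that computes an invader from $\sigma$. The second is a pair of programs, one computing strategies $\tau_0,\dots,\tau_n$ and the other a point $\hat x\in\Delta^n$. For these the verifier checks that:
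\begin{enumerate}
\item some action in $\Supp(\sigma)$ is used by none of the $\tau_i$;
\item $L$ and $B$ vanish on the span of the vectors $\tau_i-\sigma$;
\item the cubic form $p(x)=-C\bigl(\sum_ix_i(\tau_i-\sigma)\bigr)$ satisfies $p(\hat x)\leq2^{-2^N}$.
\end{enumerate}
Here $N$ comes from Lemma~\ref{lem:small} applied to the statement ``$p>t$ on $\Delta^n$''. This statement is a universal formula built from the given formula and the first program. By the choice of $N$, the third check implies that $p(x)\leq0$ for some $x\in\Delta^n$. Then $\sum_ix_i\tau_i$ differs from $\sigma$ and invades it. So both kinds of certificates are sound.

Conversely, let $\tau$ invade $\sigma$. If $L$ is positive somewhere on $\calK$, then a pure strategy invades and we are done. Otherwise $L(\tau-\sigma)=0$. Prolonging the segment from $\sigma$ to $\tau$, we may assume that $\tau$ avoids some $s\in\Supp(\sigma)$. Let $Q$ be the face of $\Delta(S)$ spanned by the pure best replies other than $s$, and put $\beta(\tau')=B(\tau'-\sigma)$. We may assume that $\tau$ maximizes $\beta$ on $Q$. Indeed, if the maximum is positive then every maximizer invades, and otherwise $\beta(\tau)=0$ is the maximum.

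We now argue as for quadratic programming~\cite{Vav}. Let $Q'$ be the smallest face containing $\tau$. Let $P$ consist of the points of $Q'$ that are stationary for $\beta$ on the affine hull of $Q'$. Then $P$ is a polytope containing $\tau$, and $\beta$ is constant on $P$. By Gaussian elimination, each vertex of $P$ is computed from $\sigma$ by a program of polynomial size. By Carath\'eodory's theorem, $\tau$ is a convex combination of vertices $\tau_0,\dots,\tau_n$ with $n<|S|$.

If $\beta(\tau)>0$, then $\tau_0$ invades and gives a certificate of the first kind. Otherwise the first two checks succeed and $\min p\leq0$. Since $\|p\|$ is at most exponential in the input length, Proposition~\ref{prop:newton} provides a program of polynomial size for $\hat x$.
\end{proof}

\subsection{Encoding Arithmetic Circuits by a Cubic}
Summing the squares of the equations of a circuit gives a quartic. To cancel its quartic part we multiply by means of rotations, so that a positive definite quadratic form of the computed values is known in advance.

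\begin{proposition}\label{prop:circuit}
Let $\Gamma_1,\dots,\Gamma_l$ be circuits over $+,-,\times$ and the constant $1$ that take odd values on all inputs $\beta\in\{0,1\}^k$. One can compute in polynomial time a rational polynomial $p$ of degree at most three, and a polytope $P$ cut out of a cube $[0,1]^\nu$ by linear equations, such that for every $\beta\in\{0,1\}^k$ the following are equivalent:
\begin{enumerate}
\item[(i)] $\Gamma_j(\beta)>0$ for all $j$.
\item[(ii)] $p\leq0$ at some point of $P$ whose first $k$ coordinates are $\beta$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $0<\rho\leq1/4$ be a rational number chosen below. Consider networks built from the following gates, where $x_i$ and $x_j$ are earlier variables. The right column lists an identity satisfied by the values of the gate.
\[
\begin{array}{ll}
 x_a=\rho\beta_i\quad(\text{or }x_a=\rho) & x_a^2=\rho^2\beta_i\quad(\text{or }x_a^2=\rho^2)\\[2pt]
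 x_a=(x_i\pm x_j)/2 & x_a^2-(x_i\pm x_j)^2/4=0\\[2pt]
 x_a=x_j(x_i+x_{a+1}),\quad x_{a+1}=x_i-x_jx_a\qquad & x_a^2+x_{a+1}^2-x_i^2=0
\end{array}
\]
The third gate has the unique solution
\[
 x_a=\mu(x_i,x_j):=\frac{2x_ix_j}{1+x_j^2},\qquad x_{a+1}=\frac{x_i(1-x_j^2)}{1+x_j^2}.
\]
By the identities, all values in a network lie in $[-\rho,\rho]$.

\emph{Simulating the circuits.} We use layering and rescaling, as is usual in reductions from $\PosSLP$ (see e.g.~\cite{EY}). Arrange the circuits in $h$ layers, each containing only multiplications or only additions and subtractions, by carrying the constants $0$ and $1$ along. Starting from $\rho$, iterate $t\mapsto\mu(t,t)$ a total of $N=2h+3$ times. For the resulting $t$, the number $\delta=\mu(\rho,t)$ satisfies $0<\delta\leq2^{-2^N}$, and $\mu(\rho\beta_i,t)=\delta\beta_i$. So the inputs and constants are available, multiplied by the scale $\delta$.

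Simulate additions and subtractions by the second gate, which changes the scale $s$ to $s/2$. Simulate multiplications by $\mu$, which changes it to $2s^2$. After division by the scale, sums are exact, and a product $vv'$ is replaced by $vv'/(1+s^2v'^2)$ with $s\leq\delta$. Both true and simulated values are bounded by $V=2^{2^h}$. One layer turns an error $e$ into at most $2Ve+\delta^2V^4$, so the final error is at most $\delta^2V^4(2V)^h<1$. The outputs of the network are therefore nonzero and have the signs of the $\Gamma_j(\beta)$. The shape of the network does not depend on $\rho$.

\emph{The polytope and the cubic.} Let $M$ be the number of variables, and let $x^*$ be the vector of their values on input $\beta$. The linear part of the gate equations is triangular with unit diagonal. We can thus rewrite them as $x=\ell(\beta)+T(xx^{\mathsf T})$, where $\ell$ is affine and $T$ is a linear map on symmetric matrices that does not depend on $\rho$. Let $K\geq1$ be an integer of polynomial bit length bounding the operator norm of $T$.

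Add up the identities, giving the $g$-th gate weight $3^{-g}$. This yields $x^{*\mathsf T}Wx^*=c(\beta)$, with $W$ symmetric and $c$ affine. The square of a variable of gate $g$ receives weight $3^{-g}$. Since $(x_i\pm x_j)^2/4\leq(x_i^2+x_j^2)/2$, later gates remove at most $\sum_{g'>g}3^{-g'}\leq3^{-g}/2$ of it. Hence $\omega I\preceq W\preceq I$ for $\omega=3^{-M}/2$. Set $\rho=\omega/(8MK)$.

Let $P$ consist of the triples $(\beta,x,X)$, with $X$ a symmetric matrix, such that
\[
 x=\ell(\beta)+T(X),\qquad\tr(WX)=c(\beta),
\]
and $0\leq\beta_i\leq1$, $|X_{ij}|\leq1$, $|x_a|\leq\rho$, and $x_a\geq0$ for the outputs. Rescaling each coordinate turns this box into a unit cube. With $E=X-xx^{\mathsf T}$, define
\[
 p=\tr(WEWE)-\bigl(\tr(WE)\bigr)^2 .
\]
Both terms have quartic part $(x^{\mathsf T}Wx)^2$, so $p$ has degree at most three.

If (i) holds, then $(\beta,x^*,x^*x^{*\mathsf T})$ lies in $P$, and $p$ vanishes there. Conversely, take $(\beta,x,X)\in P$ with $\beta$ Boolean, and put $D=xx^{\mathsf T}-x^*x^{*\mathsf T}$. Then $x-x^*=T(E+D)$ and $\tr(W(E+D))=0$. The first equation gives
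\[
 |D|\leq(|x|+|x^*|)\,|x-x^*|\leq2\sqrt M\rho K\,(|E|+|D|),
\]
and hence $|D|\leq\omega|E|/(2\sqrt M)$. The second then gives $|\tr(WE)|\leq\sqrt M|D|\leq\omega|E|/2$. As $\tr(WEWE)\geq\omega^2|E|^2$, we conclude that $p\geq\frac34\omega^2|E|^2$. So $p\leq0$ forces $E=D=0$ and $x=x^*$. The outputs of the network are then nonnegative, which gives~(i).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:three}}
The first assertion is Lemma~\ref{lem:same}.

\emph{Upper bounds.} Lemma~\ref{lem:certificate}, applied to a rational $\sigma$, puts $\IsESS$ in $\coNP^{\PosSLP}$. A game has an ESS exactly when there is a set $T$ such that, for every string $\pi$ of the relevant length, a $T$-candidate exists and the verifier rejects $\pi$ on it. This last condition is in $\ER$, since we can guess the candidate. By Lemma~\ref{lem:candidate} it is also in $\AR$: it says that a candidate exists and that the verifier rejects $\pi$ on every candidate.

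\emph{Lower bounds.} Fix a language in $(\Stwo)^{\PosSLP}$ and an input. We first compute circuits $\Gamma_j(a,b)$ with odd values, for $a\in\{0,1\}^n$ and $b\in\{0,1\}^{n'}$, $n\geq1$. Call $a$ \emph{refutable} if some $b$ makes all $\Gamma_j(a,b)$ positive. We want the input to be in the language exactly when some $a$ is not refutable.

To this end, let $a$ be the existential choices, and let $b$ contain the universal choices and a transcript of a rejecting run of the oracle machine. Correctness of the transcript, apart from the oracle answers, is computed by an arithmetic circuit with value $\chi\in\{0,1\}$, and we include $2\chi-1$ among the $\Gamma_j$. The integer $V$ described by a query is computed from the bits of the query by a universal circuit, which selects operands and operations by multiplying with $0$--$1$ values. The recorded answer $\alpha\in\{0,1\}$ is correct exactly when $(2\alpha-1)(2V-1)>0$, and we include these circuits as well.

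Take $P\subseteq[0,1]^\nu$ and $p$ from Proposition~\ref{prop:circuit}, with $\beta=(a,b)$. Represent $\zeta\in[0,1]^\nu$ by the probability vector $\eta_{j1}=\zeta_j/\nu$, $\eta_{j0}=(1-\zeta_j)/\nu$. Then $P$ becomes the set of probability vectors satisfying a homogeneous linear system $J\eta=0$, and $p$ becomes a cubic form $\Psi_3(\eta)$.

The game has one action for each $(i,e)\in\{1,\dots,n\}\times\{0,1\}$, with probability $\xi_{ie}$. It also has a pair of twins for each coordinate of $\eta$, whose probabilities add up to that coordinate. Let $\Psi=\Psi_2+\Psi_3$, where
\begin{align*}
 \Psi_2={}&\sum_{i\leq n}\Bigl(\xi_{i0}\xi_{i1}+(\xi_{i0}+\xi_{i1}-\xi_{10}-\xi_{11})^2+\xi_{i0}\eta_{i1}+\xi_{i1}\eta_{i0}\Bigr)\\
 &+\sum_{j\leq n+n'}\eta_{j0}\eta_{j1}+|J\eta|^2 .
\end{align*}
Every summand of $\Psi_2$ is nonnegative on strategies. Let $\sigma_a$ be uniform on $T_a=\{(i,a_i)\mid i\leq n\}$, so that $\Psi(\sigma_a)=0$. We prove three facts about $\calG_\Psi$.

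First, every ESS is supported on some $T_a$. It has $\eta=0$ because of the twins. If it used both $(i,0)$ and $(i,1)$, then $\Psi$ would be strictly concave along the line that moves mass between them, and would decrease in one of the two directions.

Second, if $a$ is refutable, then no strategy $\sigma$ supported on $T_a$ is an ESS. Proposition~\ref{prop:circuit} gives a strategy $\tau=(0,\eta)$ that represents a point of $P$ starting with a Boolean vector $(a,b)$ and has $\Psi_3(\eta)\leq0$. Then $\Psi(\tau_\eps)=(1-\eps)^2\Psi(\sigma)+\eps^3\Psi_3(\eta)\leq\Psi(\sigma)$.

Third, if $a$ is not refutable, then $\sigma_a$ is an ESS. For $\tau=(\xi,\eta)\neq\sigma_a$ we have $\Psi(\tau_\eps)=\Psi_2(\tau_\eps)+\eps^3\Psi_3(\eta)$. The first term is a polynomial in $\eps$ of degree at most two that is nonnegative on $[0,1]$. If it is nonzero, then $\Psi(\tau_\eps)>0$ for small $\eps>0$. Otherwise all summands of $\Psi_2$ vanish at $\tau_{1/2}$. Then $\xi$ is a multiple of $\sigma_a$, so $\eta\neq0$. After normalization, $\eta$ represents a point of $P$ that starts with $(a,b)$ for some Boolean $b$. Hence $\Psi_3(\eta)>0$, and again $\Psi(\tau_\eps)>0$.

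The three facts prove hardness in~(b). For a language in $\coNP^{\PosSLP}$, let $a$ be a single unused bit and ask whether $\sigma_0$ is an ESS. This proves hardness in~(a).\qed

\section{Conclusion}
The complexity of $\IsESS$ and $\IsLSS$ is now determined for every fixed number of players, and that of $\EESS$ and $\ELSS$ for every number other than three. For three players we have not proved that existence is complete for any class. By Lemma~\ref{lem:certificate}, the only part of our upper bound that goes beyond $(\Stwo)^{\PosSLP}$ is access to the $T$-candidate. It is the zero of a quadratic map that is monotone on the feasible set of a semidefinite program. Proposition~\ref{prop:newton} does not apply to it, because inequality~\eqref{eq:control} relies on global minimality. We leave open whether three-player $\EESS$ is $(\Stwo)^{\PosSLP}$-complete.

\end{document}
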